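\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\B}{\mathrm{B}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\gbb}{g_{\mathrm{BB}}}
\newcommand{\gbf}{g_{\mathrm{BF}}}

\begin{document}

\title{Fermionic impurities as tracers of nonlinear superfluid flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{
Small particles reveal the motion of an ordinary fluid because viscosity drags them along. A superfluid exerts no such drag, yet fermionic impurities have been seen to follow the collective modes of a Bose-Einstein condensate. The analytic theory of that experiment covers only the lowest modes, and only impurities deep inside the condensate. Here, we determine the motion of cold, collisionless impurities for general smooth flows, in the repulsive regime where they are expelled to the condensate's surface. We prove that they ride on the surface, with a tangential acceleration equal to that of the superfluid times the squared ratio of the trap frequencies. The error is linear in their excitation energy and is bounded uniformly in the interspecies coupling. For equal trap frequencies and above a sharp coupling threshold, the impurities follow the superfluid's own trajectories at any amplitude and mode order. This tracer property survives in the coupled quantum mean-field equations, even under phase separation. The theory yields amplitudes for quadrupole modes and Faraday waves without adjustable parameters.}

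A dust grain or a drop of dye acquires the velocity of its surroundings through friction~\cite{Maxey}. In a cold superfluid this mechanism is absent, and a slow impurity feels only conservative forces. These can still tie it to the fluid: $^3$He atoms bind to the free surface of $^4$He~\cite{Andreev}, and sufficiently repulsive fermions collect at the edge of a trapped Bose-Einstein condensate (BEC)~\cite{Molmer}. Atomic Bose-Fermi mixtures make such forces tunable, and have been used to study dipole oscillations~\cite{Ferlaino}, breathing modes across phase separation~\cite{Huang} and sound~\cite{Patel}.

Yan \textit{et al.}~\cite{Yan} found that $^{40}$K impurities strongly coupled to a $^{23}$Na BEC lose their own resonance and respond at the quadrupole, breathing and Faraday modes of the condensate. They described the low modes by a scaling ansatz, which breaks down for interspecies scattering lengths $a_{\rm BF}\gtrsim100\,a_0$. Stronger repulsion required numerical solution of the Boltzmann-Vlasov equation, and the fermionic Faraday pattern was not modelled. Other theories address linear modes across demixing~\cite{Capuzzi}, fully segregated spherical clouds~\cite{VSL}, and the mixture above the condensation temperature~\cite{Dolgirev}. They leave open whether the fermions move with the superfluid or merely share its frequencies, and whether the effect extends to general nonlinear flows. Here, we answer both questions for cold fermions. All results are analytic, and their proofs are given in the Methods.

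We begin with the collisionless model of Ref.~\cite{Yan}. The bosons and fermions feel traps $V(\mathbf r,t)$ and $\alpha V(\mathbf r,t)$, where $\alpha>0$ is the ratio of their polarizabilities. Three further ratios enter,
\begin{equation}
\rho=\frac{m_\F}{m_\B},\qquad \kappa=\frac{\alpha}{\rho}=\Big(\frac{\omega^\F}{\omega^\B}\Big)^2,\qquad \lambda=\frac{\gbf}{\gbb},
\end{equation}
where $\omega^{\F}$ and $\omega^{\B}$ are trap frequencies and $\gbf$ and $\gbb$ are the contact couplings. The mean-field energy $U=\gbb n_\B$ and the velocity $\mathbf u=\nabla\phi$ of the BEC obey superfluid hydrodynamics~\cite{Stringari},
\begin{equation}
m_\B D_t\mathbf u=-\nabla(V+U),\qquad \partial_tU+\nabla\cdot(U\mathbf u)=0,\qquad D_t=\partial_t+\mathbf u\cdot\nabla .
\label{eq:hydro}
\end{equation}
The cloud starts at rest with $U=\mu-V_0$, where $V_0=V(\cdot,0)$ is harmonic. Afterwards $V$ may be any smooth drive with $|\nabla V|\le C(1+|\mathbf r|)$. We call the flow \emph{regular} on $0\le t\le t_*$ if the boundary $\Sigma_t$ of the cloud remains a smooth closed surface and $\mathbf u$ and $U$ are smooth up to it. No symmetry or smallness is assumed.

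We continue $U$ smoothly to negative values outside the cloud and write $U_\pm=\max(\pm U,0)$. The Boltzmann-Vlasov equation then transports the fermions along the trajectories of
\begin{equation}
m_\F\ddot{\mathbf r}=-\nabla(\alpha V+\lambda U_+).
\label{eq:newton}
\end{equation}
Their initial distribution is any function of the single-particle energy $H_0$, such as a Fermi-Dirac distribution. For $\lambda>\alpha$ the initial potential is
\begin{equation}
\alpha\mu+(\lambda-\alpha)U_++\alpha U_-,
\end{equation}
a V-shaped well whose bottom is the entire surface $\Sigma_0$. We denote the mean excitation energy by $\varepsilon=\langle H_0\rangle-\alpha\mu$. For a cold classical gas, $\varepsilon\simeq\frac52k_BT$. The experiment has $\rho=1.74$, $\kappa=1.47$ and $\lambda=a_{\rm BF}/(66\,a_0)$, so the well forms at $a_{\rm BF}\approx170\,a_0$. This is also where the quadrupole line shape was reported to change~\cite{Yan}.

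A particle held on the moving surface by a purely normal force $-\beta\nabla U$ follows a path $\mathbf Z_t(\mathbf y)$, starting at rest from $\mathbf y\in\Sigma_0$. Eliminating $\nabla V$ with Eq.~\ref{eq:hydro} gives
\begin{equation}
\ddot{\mathbf Z}=\kappa\,D_t\mathbf u+\frac{\alpha-\beta}{m_\F}\nabla U,\qquad U(\mathbf Z,t)=0,
\label{eq:law}
\end{equation}
where the constraint fixes $\beta$. The tangential acceleration is $\kappa$ times that of the superfluid, and $\lambda$ has disappeared. The idea that fluid elements on a free surface move as constrained particles comes from the theory of water waves~\cite{John,Sclavounos,Fedele}. The realization of constraints by smooth, stiff potentials goes back to Rubin and Ungar~\cite{Rubin}. Our well is kinked and moving, and one of its walls can be arbitrarily steep. Our first result is that the Fermi gas nevertheless obeys Eq.~\ref{eq:law}, with an error bound that does not depend on this steepness.

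Let $\langle\cdot\rangle_t$ be the average over the fermions at time $t$. Let $\langle\cdot\rangle_\Sigma$ be the average over $\Sigma_0$ with weight $1/|\nabla V_0|$.

\medskip\noindent\textbf{Theorem 1.} \textit{Consider a regular flow for which $\mathbf Z_t:\Sigma_0\to\Sigma_t$ is a diffeomorphism and $0<\beta<\lambda_0$ for $0\le t\le t_*$. There are constants $C,\varepsilon_*>0$, independent of $\lambda$ and of the initial distribution, such that the following hold for all $\lambda\ge\lambda_0$ and $t\le t_*$.}

\textit{(i) A fermion with initial excitation energy $e<\varepsilon_*$ stays within a distance $Ce$ of $\Sigma_t$. Its velocity differs from $\dot{\mathbf Z}$ at the nearest surface point by at most $C\sqrt e$.}

\textit{(ii) For every function $A(\mathbf r)$ that is bounded together with its first two derivatives,}
\begin{equation}
\big|\langle A\rangle_t-\langle A\circ\mathbf Z_t\rangle_\Sigma\big|\le C\,\|A\|_{C^2}\,\varepsilon .
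\label{eq:main}
\end{equation}

Individual atoms stray from the constrained paths at their thermal velocity, which is of order $\sqrt\varepsilon$. The density is more accurate, because these deviations cancel between atoms of opposite initial momenta.

For equal trap frequencies, $\kappa=1$, Eq.~\ref{eq:law} is solved by the trajectories $\mathbf X_t$ of the superfluid itself, with $\beta=\rho$. The hypotheses then hold for \emph{every} regular flow and every $\lambda_0>\rho$. Cold impurities are therefore tracers of the superfluid, whatever its amplitude or mode content, as soon as
\begin{equation}
\frac{\gbf}{m_\F}>\frac{\gbb}{m_\B}.
\label{eq:threshold}
\end{equation}
The threshold is sharp. For every weaker or attractive coupling there is a regular flow that cold impurities fail to follow.

For unequal trap frequencies, the hypotheses hold for any $\lambda_0>\alpha$ if the drive is weak enough, since $\mathbf Z_t$ is the identity and $\beta=\alpha$ at rest. Let $\bm\xi$ be the displacement of the superfluid at the surface, with normal and tangential parts $\bm\xi_n$ and $\bm\xi_\parallel$. To first order in the amplitude, the fermions are displaced by
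\begin{equation}
\bm\zeta=\bm\xi_n+\kappa\,\bm\xi_\parallel .
\label{eq:linear}
\end{equation}
This holds for every mode and trap anisotropy, in the regime $\varepsilon/\mu\ll\text{relative amplitude}\ll1$. The fermion spectrum then contains only resonances of the BEC, and its strength no longer depends on $a_{\rm BF}$. Table~\ref{tab} lists the resulting amplitudes for an elongated trap.

The table also shows that frequency locking has different origins on the two sides of the threshold. Under strong attraction the fermions sit at the center and follow the curvature of the mean-field potential. They reproduce only \emph{half} of the quadrupole deformation. Under repulsion they ride the surface and reproduce a fraction $(1+\kappa)/2$, which is $1.24$ for the mixture of Ref.~\cite{Yan}.

\begin{table}[t]
\caption{\label{tab}\textbf{Ratio of fermionic to bosonic amplitude} for cold impurities in a cylindrical trap, with $\ell=\lambda/\rho$. The first two entries for $\lambda<\alpha$ follow from the scaling ansatz of Ref.~\cite{Yan} and are shown for comparison. The last column follows from Eq.~\ref{eq:linear}.}
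\begin{ruledtabular}
\begin{tabular}{lcc}
Mode and observable & $\lambda<\alpha$ & $\lambda>\alpha$\\ \hline
Radial breathing, relative width & $\ell/(\ell+1-\kappa)$ & $1$\\
Quadrupole, relative width & $\ell/(2\ell+1-2\kappa)$ & $(1+\kappa)/2$\\
Long axial wave, line-density contrast & $\ell$ & $\kappa$
\end{tabular}
\end{ruledtabular}
\end{table}

Faraday waves~\cite{Engels} lie beyond any scaling ansatz, but are covered by Theorem 1. Consider a weak axial pattern on a cylinder whose radius breathes by a factor $b(t)$, not necessarily close to one. Once the potential that seeds the pattern is off, Eq.~\ref{eq:law} gives
\begin{equation}
\ddot\zeta_z=\Big[1+(\kappa-1)\,\frac{b^4\,\omega_\perp^2(t)}{\omega_\perp^2(0)}\Big]\ddot\xi_z ,
\label{eq:faraday}
\end{equation}
where $\omega_\perp$ is the radial trap frequency of the bosons. For weak breathing, the fermionic stripes are \emph{in phase} with those of the BEC, although the species repel. At wavenumber $k$ and cloud radius $R$, the ratio of the line-density contrasts is
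\begin{equation}
\frac{\text{fermion contrast}}{\text{boson contrast}}=\kappa\Big[1+\frac{(kR)^2}{12}+O\big((kR)^4\big)\Big].
\label{eq:contrast}
\end{equation}

At very strong repulsion, even a few fermions deform the edge of the BEC, where quantum pressure also matters. We therefore pass to the coupled Gross-Pitaevskii and Hartree equations, with $\kappa=1$:
\begin{align}
i\hbar\partial_t\psi&=\Big[-\frac{\hbar^2\nabla^2}{2m_\B}+V+\gbb n_\B+\gbf n_\F\Big]\psi,\nonumber\\
i\hbar\partial_t\chi_j&=\Big[-\frac{\hbar^2\nabla^2}{2m_\F}+\rho V+\gbf n_\B\Big]\chi_j .
\label{eq:coupled}
\end{align}
Here $n_\B=|\psi|^2$ and $n_\F=\sum_j\nu_j|\chi_j|^2$, with finitely many orthonormal orbitals and occupations $0\le\nu_j\le1$. We consider smooth, rapidly decaying solutions. Their distance from a regular flow $(U,\mathbf u)$ is measured by
\begin{equation}
\mathcal E=K_\B+K_\F+\int P,\qquad
P=\frac{\gbb}{2}n_\B^2+\gbf n_\B n_\F-U(n_\B+\rho n_\F)+\frac{U_+^2}{2\gbb}.
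\label{eq:modulated}
\end{equation}
The term $K_\F=\sum_j\nu_j\int|(-i\hbar\nabla-m_\F\mathbf u)\chi_j|^2/2m_\F$ is the kinetic energy of the fermions relative to the flow, and $K_\B$ is its analogue for the bosons. Such modulated energies were introduced by Brenier~\cite{Brenier} and applied to two-component condensates by Lin and Zhang~\cite{Lin}. In the present problem $P$ can be negative. The Pauli principle restores the positivity of $\mathcal E$, under a condition that involves neither $\gbf$ nor the fermion number.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $\kappa=1$ and $\lambda\ge\rho$. Consider a regular flow whose peak density $\bar n$ satisfies}
\begin{equation}
\delta:=1.71\,\rho^{8/5}\,(\bar n a_{\rm BB}^3)^{1/5}<1,
\label{eq:delta}
\end{equation}
\textit{where $\gbb=4\pi\hbar^2a_{\rm BB}/m_\B$. Then, for $t\le t_*$,}
\begin{align}
&(1-\delta)K_\F(t)\le\mathcal E(t)\le e^{\Gamma t}\Big[\mathcal E(0)+\frac{\hbar^2t}{4}\,\|\nabla^2\nabla\cdot\mathbf u\|_\infty\Big(\frac{N_\B}{m_\B}+\frac{N_\F}{m_\F}\Big)\Big],\label{eq:thm2a}\\
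&\big|\langle A\rangle_t-\langle A\circ\mathbf X_t\rangle_0\big|\le C\|\nabla A\|_\infty\int_0^t\Big(\frac{2K_\F}{m_\F N_\F}\Big)^{1/2}dt'.\label{eq:thm2b}
\end{align}
\textit{Here $\Gamma=\Gamma_0(1+\delta)/(1-\delta)$, and $\Gamma_0$ and $C$ depend only on the flow and $m_\B$. Suppose further that the mixture starts in its ground state. In the Thomas-Fermi limit, at fixed gas parameter and fixed $N_\F/N_\B\le1$, the right side of Eq.~\ref{eq:thm2b} is then at most $C'\|\nabla A\|_\infty(N_\F/N_\B)^{1/5}$, with $C'$ independent of $\lambda$.}

\medskip
A dilute fermion component thus traces the superfluid from the threshold itself up to complete phase separation. For the masses and density of Ref.~\cite{Yan}, $\delta\approx0.28$.

These results have definite limits. Both theorems concern mean-field equations without collisions or losses, and back-action is included only for $\kappa=1$. The constants can grow with time, amplitude and mode order. The existing data were taken at $k_BT/\mu\approx0.5$, outside the asymptotic regime, so Table~\ref{tab} is a prediction for colder samples and not a fit to those data.

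Within these limits, surface-bound fermions follow a superfluid without friction because both obey the same constrained equation of motion. The condition $\kappa=1$ is nearly met for Na and K in a quasi-electrostatic trap, where the measured polarizability ratio $1.786(6)$~\cite{Holmgren} gives $\kappa=1.03$. Impurities marked locally on the surface could then record superfluid trajectories directly, including tangential motion that leaves the condensate's outline unchanged.

\section{Methods}

\paragraph{Extension of the flow.}
Extend $\mathbf u=\nabla\phi$ smoothly to all space, with compact support and with $\mathbf u=0$ at $t=0$. Let $\mathbf X_t$ be its flow, and define
\begin{equation}
U(\mathbf X_t(\mathbf y),t)=\frac{\mu-V_0(\mathbf y)}{\det\nabla\mathbf X_t(\mathbf y)} .
\label{eq:extension}
\end{equation}
This agrees with the physical $U$ inside the cloud, is negative outside, and has $\nabla U\ne0$ on $\Sigma_t$. With $\sigma=\nabla\cdot\mathbf u$, it satisfies $D_tU=-\sigma U$ everywhere. Conversely, every smooth, compactly supported $\phi=O(t^2)$ defines a regular flow, for the drive $V=\mu-U-m_\B(\partial_t\phi+u^2/2)$.

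\paragraph{The moving well.}
The constrained equation is $m_\F\ddot{\mathbf Z}=-\alpha\nabla V-\beta\nabla U$. Since $\mathbf Z_t$ is a diffeomorphism, both $\dot{\mathbf Z}$ and the action
\begin{equation}
S=\int_0^t\Big(\frac{m_\F}{2}|\dot{\mathbf Z}|^2-\alpha V\Big)dt'
\end{equation}
are smooth functions on $\Sigma_t$. Differentiate $S$ with respect to the starting point and integrate by parts. The constraint force is normal and the initial velocity is zero, so the surface gradient of $S$ is $m_\F\dot{\mathbf Z}_\parallel$.

Near $\Sigma_t$, set
\begin{equation}
\phi_\F=S/m_\F+(\dot{\mathbf Z}\cdot\mathbf n)\,d,\qquad \mathbf u_\F=\nabla\phi_\F,\qquad D^\F=\partial_t+\mathbf u_\F\cdot\nabla .
\end{equation}
Here $d$ is the signed distance along the unit normal $\mathbf n$, and $S$ and $\dot{\mathbf Z}\cdot\mathbf n$ are evaluated at the nearest surface point. Then $\mathbf u_\F=\dot{\mathbf Z}$ on $\Sigma_t$. Differentiating $m_\F\phi_\F=S$ along $\mathbf Z$ shows that
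\begin{equation}
G=\alpha V+m_\F\big(\partial_t\phi_\F+u_\F^2/2\big)
\end{equation}
vanishes on $\Sigma_t$. There, $\nabla G=\alpha\nabla V+m_\F\ddot{\mathbf Z}=-\beta\nabla U$. Hence $G=-\beta U$ for a smooth extension of $\beta$. Likewise, $D^\F U$ vanishes on $\Sigma_t$, so $D^\F U=-\sigma_\F U$ with smooth $\sigma_\F$.

Choose $U_*,\beta_0>0$ so small that these functions are defined on a neighborhood of the tube $|U|\le U_*$, with $\beta_0\le\beta\le\lambda_0-\beta_0$. In the tube, the potential felt in the moving frame is
\begin{equation}
W=G+\lambda U_+=(\lambda-\beta)U_++\beta U_-\ \ge\ \beta_0|U| .
\end{equation}
At $t=0$ the surface and the superfluid have zero acceleration. Thus $\dot{\mathbf Z}=O(t^2)$ and $m_\F\phi_\F=-\alpha\mu t+O(t^2)$. It follows that $\mathbf u_\F=0$ and $\beta=\alpha$ throughout the tube at $t=0$. Only $W$ depends on $\lambda$.

\paragraph{Proof of Theorem 1(i).}
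Along a trajectory of Eq.~\ref{eq:newton}, let $\mathbf w=\dot{\mathbf r}-\mathbf u_\F$ and $E=m_\F w^2/2+W$. Initially $E=H_0-\alpha\mu=e$. Since $\nabla G=\alpha\nabla V+m_\F D^\F\mathbf u_\F$,
\begin{equation}
m_\F\dot{\mathbf w}=-\nabla W-m_\F(\mathbf w\cdot\nabla)\mathbf u_\F .
\label{eq:w}
\end{equation}
The force $\nabla W$ cancels from the rate of change of $E$, leaving
\begin{equation}
\dot E=-m_\F\,\mathbf w\cdot(\mathbf w\cdot\nabla)\mathbf u_\F-\sigma_\F W-U\,D^\F\beta .
\label{eq:Edot}
\end{equation}
On the kink $U=0$, the force may take any value between its one-sided limits. This ambiguity is normal to $\Sigma_t$, whereas $\mathbf w$ is tangent at almost every instant spent there. Equation~\ref{eq:Edot} therefore holds almost everywhere for any such choice. It gives
\begin{equation}
|\dot E|\le\Gamma_1E,\qquad
\Gamma_1=\max\big(2\|\nabla\mathbf u_\F\|,\ \|\sigma_\F\|+\|D^\F\beta\|/\beta_0\big),
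\end{equation}
with suprema taken over the tube and over time. The rate $\Gamma_1$ does not involve $\lambda$.

Put $\varepsilon_*=\beta_0U_*e^{-\Gamma_1t_*}$. Since $e\ge\beta_0|U|$ everywhere at $t=0$, a fermion with $e<\varepsilon_*$ starts in the tube. By Gr\"onwall's inequality its energy $E$ grows by at most a factor $e^{\Gamma_1t_*}$, so it never leaves the tube. Thus $|U|\le Ce$ and $|\mathbf w|\le C\sqrt e$, which proves (i).

\paragraph{Proof of Theorem 1(ii).}
Fix the observation time $t_1\le t_*$ and normalize $\|A\|_{C^2}=1$. Cut off $\mathbf u_\F$ smoothly outside the tube. Let $A_t$ be the function transported by the resulting flow, with $A_{t_1}=A$. Then $D^\F A_t=0$ in the tube, and $A_0=A\circ\mathbf Z_{t_1}$ on $\Sigma_0$. For a fermion with $e<\varepsilon_*$,
\begin{equation}
A(\mathbf r(t_1))-A_0(\mathbf r(0))=\int_0^{t_1}\mathbf w\cdot\nabla A_t\,dt .
\end{equation}
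Split $\nabla A_t=\gamma\nabla U+\mathbf Y_t$, with $\mathbf Y_t\cdot\nabla U=0$. The normal part is
\begin{equation}
\gamma\,\mathbf w\cdot\nabla U=\frac{d}{dt}(\gamma U)-U\big(D^\F\gamma+\mathbf w\cdot\nabla\gamma-\gamma\sigma_\F\big).
\end{equation}
Its time integral is $O(e)$, because $|U|\le Ce$.

For the tangential part, fix $t$ and cut off $\mathbf Y_t$ outside the tube. Transport it backwards as a vector field $\mathbf Y$, so that $D^\F\mathbf Y=(\mathbf Y\cdot\nabla)\mathbf u_\F$ in the tube at times $s\le t$. Call its value at time zero $\mathbf Y_0^{(t)}$. The flow maps surfaces to surfaces, so $\mathbf Y$ stays tangent to $\Sigma_s$. Hence $|\mathbf Y\cdot\nabla U|\le C|U|$. On each side of the surface, $W$ is $U$ times $\lambda-\beta$ or $-\beta$. Consequently,
\begin{equation}
|\mathbf Y\cdot\nabla W|\le CW
\end{equation}
uniformly in $\lambda$. By Eq.~\ref{eq:w} and the symmetry of $\nabla\mathbf u_\F$,
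\begin{equation}
\frac{d}{ds}\big(m_\F\mathbf w\cdot\mathbf Y\big)=-\mathbf Y\cdot\nabla W+m_\F\,\mathbf w\cdot(\mathbf w\cdot\nabla)\mathbf Y=O(e).
\end{equation}
This is an approximate form of Kelvin's circulation theorem. Combining the normal and tangential parts gives
\begin{equation}
A(\mathbf r(t_1))-A_0(\mathbf r(0))=\dot{\mathbf r}(0)\cdot\int_0^{t_1}\mathbf Y_0^{(t)}(\mathbf r(0))\,dt+O(e).
\end{equation}
The first term on the right is odd in the initial velocity. Both the distribution and the condition $e<\varepsilon_*$ are even, so this term averages to zero. Fermions with $e\ge\varepsilon_*$ form a fraction of at most $\varepsilon/\varepsilon_*$, and change the average by at most twice that amount. Therefore $|\langle A\rangle_{t_1}-\langle A_0\rangle_0|\le C\varepsilon$.

Finally, the initial density is a function of $V_0$. Projecting it along rays from the trap center onto $\Sigma_0$ gives exactly the measure $\langle\cdot\rangle_\Sigma$, and moves each point by at most $C|U|$. Hence $|\langle A_0\rangle_0-\langle A_0\rangle_\Sigma|\le C\langle|U|\rangle_0\le C\varepsilon/\beta_0$. This proves Eq.~\ref{eq:main}. The proof is unchanged for a cylindrical trap with periodic boundary conditions along its axis.

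\paragraph{Sharpness of the threshold.}
Let $\kappa=1$ and $\lambda<\rho$. The fermion potential has its only minimum at the trap center, where the force is smooth. In the cold limit, the cloud follows the trajectory of Eq.~\ref{eq:newton} that starts there at rest. In suitable units, take $\phi=t^2x^3$ near the condensate. The central fluid element stays at the origin, so $\nabla V=-\nabla U$ there. Equation~\ref{eq:extension} gives $\nabla U(0,t)=-2\mu t^3\mathbf e_x$. A fermion at the origin feels the force $(\rho-\lambda)\nabla U\ne0$ and separates from that element.

\paragraph{Mode amplitudes.}
For a weak drive, $\alpha-\beta$ is of first order in the amplitude. The tangential part of Eq.~\ref{eq:law} is then $\ddot{\bm\zeta}_\parallel=\kappa\ddot{\bm\xi}_\parallel$, and the constraint gives $\bm\zeta_n=\bm\xi_n$. Integration from rest yields Eq.~\ref{eq:linear}.

The radial breathing mode of a cylinder is purely normal, so its ratio is one. The quadrupole mode $\bm\xi=q(x,-y,0)$ has components $\xi_r=qR\cos2\theta$ and $\xi_\theta=-qR\sin2\theta$. The relative change of the fermion width is
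\begin{equation}
\frac{\langle x\zeta_x\rangle_\Sigma}{\langle x^2\rangle_\Sigma}
=2q\,\big\langle\cos2\theta\cos^2\theta+\kappa\sin2\theta\sin\theta\cos\theta\big\rangle_\Sigma=\frac{1+\kappa}{2}\,q,
\end{equation}
while that of the BEC is $q$.

For $\lambda<\alpha$, consider a condensate dilating by factors $b_i$~\cite{Castin}. Immersed fermions feel a harmonic potential with $\Omega_i^2(t)=(\kappa-\ell)\,\omega_i^\B(t)^2-\ell\,\ddot b_i/b_i$. Their width factors obey $\ddot c_i+\Omega_i^2(t)c_i=\Omega_i^2(0)/c_i^3$. This is the ansatz of Ref.~\cite{Yan}, with the mass ratio included in the coefficient of $\ddot b_i/b_i$. Linearizing about a condensate mode of frequency $\omega$ gives the forced response
\begin{equation}
\frac{\delta c_i}{\delta b_i}=\frac{\ell\,\omega^2}{\omega^2-4(\kappa-\ell)\,\omega_\perp^2}.
\end{equation}
The values $\omega^2=4\omega_\perp^2$ and $2\omega_\perp^2$ give the entries in Table~\ref{tab}. For an axial wave, $m_\F\ddot\zeta_z=-\lambda\,\partial_zU$ and $m_\B\ddot\xi_z=-\partial_zU$, so $\zeta_z=\ell\,\xi_z$ on the axis.

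On a breathing cylinder, $\ddot b+\omega_\perp^2(t)\,b=\omega_\perp^2(0)/b^3$. The surface has acceleration $R\ddot b$ and slope $\partial_rU=-m_\B\omega_\perp^2(0)R/b^3$. The radial part of Eq.~\ref{eq:law} then gives
\begin{equation}
\beta/\rho=1+(\kappa-1)\,b^4\,\omega_\perp^2(t)/\omega_\perp^2(0).
\end{equation}
Theorem 1 applies while this $\beta$ stays between $0$ and $\lambda_0$. To first order in the pattern, $m_\F\ddot\zeta_z=-\beta\,\partial_zU$ and $m_\B\ddot\xi_z=-\partial_zU$. These give Eq.~\ref{eq:faraday}.

For $b\to1$, write $\xi_z\propto F(r)\sin kz$. The profile obeys~\cite{Zaremba}
\begin{equation}
-\frac{2\omega^2}{\omega_\perp^2}F=\frac1r\big[r(R^2-r^2)F'\big]'-k^2(R^2-r^2)F .
\end{equation}
The fermion contrast is $-\partial_z\zeta_z$. The boson contrast is the average of $-\partial_z\xi_z$ over the cross section, with weight $R^2-r^2$. Their ratio is $\kappa F(R)/\overline F$, which is positive on the lowest branch because $F$ has no nodes. Substitution shows that $F=1+k^2r^2/8+O(k^4)$. With $\overline{r^2}=R^2/3$, this gives Eq.~\ref{eq:contrast}.

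\paragraph{Proof of Theorem 2: positivity.}
Completing the square in Eq.~\ref{eq:modulated} gives
\begin{equation}
P=\frac{(\gbb n_\B-U_+)^2}{2\gbb}+(\lambda-\rho)\gbb n_\B n_\F+U_-(n_\B+\rho n_\F)+\rho\,(\gbb n_\B-U_+)\,n_\F .
\label{eq:P}
\end{equation}
The first three terms are nonnegative. Let $I$ be the integral of the first. Let $\mathcal D$ be $K_\B+K_\F$ plus the integral of all three. Let $\mathcal C_\pm$ be the integrals of the positive and negative parts of the last term, so that $\mathcal E=\mathcal D+\mathcal C_+-\mathcal C_-$.

The Lieb-Thirring inequality~\cite{LT}, with the constant of Ref.~\cite{FHJN}, states that orthonormal orbitals with $0\le\nu_j\le1$ satisfy
\begin{equation}
\sum_j\nu_j\int|\nabla\chi_j|^2\ \ge\ 1.456^{-2/3}\,\tfrac35(6\pi^2)^{2/3}\int n_\F^{5/3}\ \ge\ 7\int n_\F^{5/3}.
\end{equation}
Apply it to $\tilde\chi_j=e^{-im_\F\phi/\hbar}\chi_j$ to obtain $K_\F\ge3.5\,(\hbar^2/m_\F)\int n_\F^{5/3}$.

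The density deficit $y=(U_+-\gbb n_\B)_+$ obeys $y\le\gbb\bar n$ and $\int y^2\le2\gbb I$. H\"older's inequality then gives
\begin{align}
\mathcal C_-=\rho\int y\,n_\F&\le\rho\Big(\int y^{5/2}\Big)^{2/5}\Big(\int n_\F^{5/3}\Big)^{3/5}\nonumber\\
&\le2^{2/5}\Big(\frac{4\pi}{3.5}\Big)^{3/5}\rho^{8/5}(\bar na_{\rm BB}^3)^{1/5}\,I^{2/5}K_\F^{3/5}.
\end{align}
The numerical prefactor is below $2.85$, and $I^{2/5}K_\F^{3/5}\le\frac35(I+K_\F)$. Hence $\mathcal C_-\le\delta\,\mathcal D$. It follows that
\begin{equation}
\mathcal E\ge(1-\delta)\mathcal D+\mathcal C_+,\qquad
K_\B+K_\F+\int|P|\le\mathcal D+\mathcal C_++\mathcal C_-\le\frac{1+\delta}{1-\delta}\,\mathcal E .
\label{eq:coercive}
\end{equation}
The first inequality gives the lower bound in Eq.~\ref{eq:thm2a}.

\paragraph{Proof of Theorem 2: evolution.}
Let $B=m_\B(\partial_t\phi+u^2/2)+V+U$. By Eq.~\ref{eq:hydro}, $\nabla B=0$ in the cloud. Outside it, $|\nabla B|^2\le C_BU_-$ for some constant $C_B$. Indeed, near the surface $\nabla B$ is at most proportional to the distance, and $U_-$ is at least proportional to it. At infinity $\nabla B=O(|\mathbf r|)$, while $U_-$ grows quadratically. On the compact region in between, $U_-$ is bounded below.

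For $\tilde\psi=e^{-im_\B\phi/\hbar}\psi$ and $\tilde\chi_j$, Eqs.~\ref{eq:coupled} become
\begin{align}
i\hbar\partial_t\tilde\psi&=\Big[-\frac{\hbar^2\nabla^2}{2m_\B}-U+\gbb n_\B+\gbf n_\F\Big]\tilde\psi-i\hbar\Big(\mathbf u\cdot\nabla+\frac\sigma2\Big)\tilde\psi+B\tilde\psi,\nonumber\\
i\hbar\partial_t\tilde\chi_j&=\Big[-\frac{\hbar^2\nabla^2}{2m_\F}-\rho U+\gbf n_\B\Big]\tilde\chi_j-i\hbar\Big(\mathbf u\cdot\nabla+\frac\sigma2\Big)\tilde\chi_j+\rho B\tilde\chi_j .
\end{align}
The square brackets generate the Hamiltonian flow of $\mathcal E$, and so do not contribute to $\dot{\mathcal E}$.

The middle terms transport both densities by $\partial_tn=-\nabla\cdot(n\mathbf u)$. The function $U$ obeys the same equation. Each term of $P$ is a product of two such densities, so $\int P$ changes at the rate $-\int\sigma P$. Integration by parts shows that the same terms change $K_\B$ at the rate
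\begin{equation}
-\frac{\hbar^2}{m_\B}\,\mathrm{Re}\int\partial_iu_k\,\partial_i\tilde\psi^*\,\partial_k\tilde\psi+\frac{\hbar^2}{4m_\B}\int n_\B\nabla^2\sigma ,
\end{equation}
with an analogous expression for $K_\F$.

The last terms contribute $-\int(\mathbf J_\B+\rho\mathbf J_\F)\cdot\nabla B$, where $\mathbf J_\B$ and $\mathbf J_\F$ are the particle currents of $\tilde\psi$ and $\tilde\chi_j$. For each species, $|\mathbf J|^2\le2n\tau/m$, where $\tau$ is the integrand of $K$. This contribution is therefore at most
\begin{equation}
\sqrt{\frac{C_B}{2m_\B}}\,\Big[K_\B+K_\F+\int U_-(n_\B+\rho n_\F)\Big]\le\sqrt{\frac{C_B}{2m_\B}}\;\mathcal D .
\end{equation}
Adding the contributions and using Eq.~\ref{eq:coercive} gives
\begin{equation}
\dot{\mathcal E}\le\Gamma\mathcal E+\frac{\hbar^2}{4}\|\nabla^2\sigma\|_\infty\Big(\frac{N_\B}{m_\B}+\frac{N_\F}{m_\F}\Big),\qquad
\Gamma_0=\max\big(2\|\nabla\mathbf u\|_\infty,\|\sigma\|_\infty\big)+\sqrt{\frac{C_B}{2m_\B}} .
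\end{equation}
Gr\"onwall's inequality proves Eq.~\ref{eq:thm2a}.

For Eq.~\ref{eq:thm2b}, let $A_t$ be transported by $\mathbf u$, with final value $A$. The continuity equation $\partial_tn_\F+\nabla\cdot(n_\F\mathbf u+\mathbf J_\F)=0$ gives $\frac{d}{dt}\int A_tn_\F=\int\mathbf J_\F\cdot\nabla A_t$. The claim follows from $\|\nabla A_t\|_\infty\le C\|\nabla A\|_\infty$ and $\int|\mathbf J_\F|\le(2N_\F K_\F/m_\F)^{1/2}$.

\paragraph{Proof of Theorem 2: the ground state.}
We take the Thomas-Fermi limit as $\hbar\to0$, with the masses, the flow, $\bar na_{\rm BB}^3$ and $s=N_\F/N_\B$ fixed, and with $N_\B=\int U_+/\gbb$. Then $\gbb\propto\hbar^3$ and $N_\B\propto\hbar^{-3}$. At fixed particle numbers, $\mathcal E(0)$ is the mean-field energy up to a constant. Any trial state thus bounds its ground-state value from above.

For the bosons take $\psi=\vartheta/\sqrt{\gbb}$, where $\vartheta$ is a fixed smooth function supported inside the cloud. Choose it with $\int\vartheta^2=\int U_+$ and with $\int(\vartheta^2-U_+)^2$ arbitrarily small. Then $K_\B/N_\F\to0$, and $I/N_\F$ is arbitrarily small.

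For the fermions take the $N_\F$ lowest Dirichlet orbitals of the shell $0<U_-<\Delta$, whose volume is at least proportional to $\Delta$. The two species do not overlap, so the second and fourth terms of Eq.~\ref{eq:P} vanish for every $\lambda$. The third term contributes at most $\rho\Delta$ per fermion. Weyl's law gives $\limsup K_\F/N_\F\le C\mu\,(s\mu/\Delta)^{2/3}$. The choice $\Delta=\mu s^{2/5}$ yields
\begin{equation}
\limsup_{\hbar\to0}\ \sup_{\lambda\ge\rho}\ \mathcal E(0)/N_\F\le C\mu\,s^{2/5}.
\end{equation}
The $\hbar^2$ term in Eq.~\ref{eq:thm2a}, divided by $N_\F$, vanishes in this limit. Equations~\ref{eq:thm2a} and~\ref{eq:thm2b} then give the stated bound of order $s^{1/5}$.

\section{Data availability}
No experimental or numerical data were generated. Experimental parameters are taken from Refs.~\cite{Yan,Holmgren}.

\end{document}
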